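\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\blacksquare$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\title{Optimal Mixing of Gibbs Sampling on Sparse Random Graphs\\ in an External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mossel and Sly proved that the Gibbs sampler for the high temperature Ising model on $G(n,d/n)$ mixes in polynomial time, and later improved the bound to $n^{1+O(1/\log\log n)}$ for $d\tanh\beta<1$. In zero field this cannot be lowered to $n\log n$, because vertices of large degree hold their spins for a long time.

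We find exactly how strong an external field $h>0$ must be to remove this obstruction. If $h\ge\beta$, the mixing time is $\Theta(n\log n)$ and the continuous time spectral gap is of order one. If $h<\beta$, the mixing time is $n^{1+(\log\cosh(\beta-h)+o(1))/\log\log n}$. Both results hold at every temperature, provided only that the Gibbs measure on the Poisson Galton-Watson tree is unique. The main step shows that on any tree with fields at least $\beta$, the spectral gap is bounded below by a constant that does not depend on the degrees.
\end{abstract}

\section{Introduction}

On graphs of bounded degree, the Gibbs sampler (or Glauber dynamics) for a weakly interacting spin system mixes in $O(n\log n)$ steps. The Erd\H{o}s-R\'enyi graph $G(n,d/n)$ is the standard test of whether the average degree can replace the maximal degree in such results, since its maximal degree is asymptotic to
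\[
L=\frac{\log n}{\log\log n}.
\]

For the Ising model on this graph, Mossel and Sly~\cite{MS09} proved a mixing time of $O(n^C)$ when $\tanh\beta<1/(e^2d)$, with external fields allowed. In~\cite{MS13} they obtained $n^{1+C/\log\log n}$ for $d\tanh\beta<1$ and arbitrary fields. As a bound over all fields this is best possible up to the value of $C$: in zero field, the center of a star with $k$ leaves changes its spin at a rate exponentially small in $k$.

One might expect a bounded field to be powerless against this effect, since the center feels a force of order $k$ from its neighbors. However, the field acts on the neighbors as well. We show that it removes the slowdown completely once it reaches the coupling strength $\beta$, and we compute the slowdown for weaker fields. The results cover the whole uniqueness region in a positive field, which contains arbitrarily low temperatures.

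The rest of this section gives the definitions, the results and an outline of the argument. The upper bounds are proved in Section~\ref{sec:proofs}.

\subsection{The Ising Model}

\begin{definition}
The Ising model on a finite graph $G=(V,E)$, with inverse temperature $\beta>0$ and real external fields $(h_v)$, is the probability measure on $\{\pm1\}^V$ given by
\[
\pi(\sigma)\propto\exp\Big(\beta\sum_{\{u,v\}\in E}\sigma_u\sigma_v+\sum_vh_v\sigma_v\Big).
\]
\end{definition}

Fixing some spins gives an Ising model with modified fields on the remaining vertices. By the FKG inequality, increasing functions have nonnegative covariance. We write $\theta=\tanh\beta$ and
\[
f(x)=\frac12\log\frac{\cosh(x+\beta)}{\cosh(x-\beta)},\qquad
f'(x)=\frac{\tanh(x+\beta)-\tanh(x-\beta)}2\in(0,\theta].
\]
The function $f$ is odd and is strictly concave on $[0,\infty)$, and $f(\pm\infty)=\pm\beta$.

In a rooted tree $T$, let $T_u$ consist of $u$ and its descendants, and let $k_u$ be the number of children of $u$. A \emph{leaf} is a vertex without children. The \emph{cavity fields} are defined by
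\begin{equation}\label{eq:cavity}
a_u=h_u+\sum_{i\text{ child of }u}f(a_i).
\end{equation}
Given the spins outside $T_u$, the spin $\sigma_u$ has mean $\tanh(a_u+\beta\eta)$. Here $\eta$ is the spin of the parent of $u$, and $\eta=0$ at the root. Adapting a definition from~\cite{MS09}, we let $m(T)$ be the maximum of $\sum_{u\in\Gamma}(1+k_u)$ over descending paths $\Gamma$. By induction, $|T|\le e^{m(T)}$.

\subsection{Gibbs Sampling}

A step of the Gibbs sampler picks a uniform vertex and resamples its spin from $\pi$ conditioned on the other spins. The \emph{mixing time} $\tau_{mix}$ is the least number of steps after which the total variation distance to $\pi$ is at most $1/2e$ from every initial state.

The proofs use the continuous time chain, in which every vertex is updated at rate one. Its Dirichlet form is
\[
\D(F,g)=\sum_v\E\Cov(F,g\mid\sigma_{V\setminus\{v\}}).
\]
Its \emph{relaxation time} $\tau$ is the least constant such that $\Var F\le\tau\D(F,F)$ for all $F$. The discrete chain has relaxation time $n\tau$, and $\tau_{mix}\ge n\tau-1$. We use two further standard facts (see~\cite{LP}). The relaxation time of a product measure is the largest relaxation time of a factor. If the maximum of $\pi/\pi'$ is at most $K$ times its minimum, then the relaxation times of $\pi$ and $\pi'$ differ by a factor of at most $K$. In particular, deleting an edge changes $\tau$ by a factor of at most $e^{2\beta}$.

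\subsubsection{Monotone Coupling and Censoring}

We run all chains with the same clocks and the same uniform random variables. This preserves the coordinatewise order, also when the upper chain has larger fields. It follows that the semigroup maps increasing functions to increasing functions.

Let $X_t^\pm$ be the chains started from all $+$ and all $-$. The probability $\PP(X_t^+\ne X_t^-)$ bounds the distance to equilibrium from any initial state. If it is $O(e^{-t/s})$ as $t\to\infty$, then $\tau\le s$. If it is $o(1)$ at some time $t=t_n\ge1$, then $\tau_{mix}\le2nt$ for large $n$.

We also use the censoring inequality of Peres and Winkler~\cite{PW}. Omitting all updates in a prescribed set of vertices during a prescribed time interval makes the law of $X_t^+$ stochastically larger and that of $X_t^-$ stochastically smaller.

\subsection{Erd\H{o}s-R\'enyi Random Graphs and the Uniqueness Region}

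In $G(n,d/n)$ each pair of vertices is joined independently with probability $d/n$, where $d>0$ is fixed. Its local limit is the Galton-Watson tree with Poisson$(d)$ offspring. Give every vertex of this tree the field $h$. Let $x_\ell^\pm$ be the cavity field at the root obtained from~\eqref{eq:cavity} by putting $a_u=\pm\infty$ at depth $\ell$. Then $x_\ell^-$ increases with $\ell$ and $x_\ell^+$ decreases.

\begin{definition}
A triple $(d,\beta,h)$ of positive numbers lies in the \emph{uniqueness region} if $x_\ell^+-x_\ell^-\to0$ almost surely.
\end{definition}

This is the usual uniqueness of the Gibbs measure on the tree. Taking expectations of $f(x_\ell^+)-f(x_\ell^-)$ shows that it holds if $\E[Kf'(\max(h-\beta K,0))]<1$, where $K$ is Poisson$(d)$. So the region contains every $h>0$ when $d\tanh\beta<1$, and it contains all large $h$ for every $d$ and $\beta$. Negative fields are covered by symmetry.

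\subsection{Our Results}

An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$.

\begin{theorem}\label{thm:strong}
Let $(d,\beta,h)$ lie in the uniqueness region, with $h\ge\beta$. There is a constant $C=C(d,\beta,h)$ such that with high probability over $G(n,d/n)$,
\[
1\le\tau\le C\qquad\text{and}\qquad \tfrac14n\log n\le\tau_{mix}\le Cn\log n .
\]
These bounds hold simultaneously for all external fields with $h_v\ge h$ for every $v$.
\end{theorem}

The condition $h\ge\beta$ is necessary.

\begin{theorem}\label{thm:weak}
Let $(d,\beta,h)$ lie in the uniqueness region, with $h<\beta$, and let $h_v=h$ for every $v$. With high probability over $G(n,d/n)$, both $n\tau$ and $\tau_{mix}$ are
\[
n^{1+\frac{\log\cosh(\beta-h)+o(1)}{\log\log n}} .
\]
\end{theorem}

Thus, for a uniform field in the uniqueness region, the sampler mixes in $O(n\log n)$ steps if and only if $h\ge\beta$. Behind Theorem~\ref{thm:strong} is a deterministic result with no assumption on degrees or temperature.

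\begin{theorem}\label{thm:tree}
For every $\beta>0$ there is a constant $C(\beta)$ such that $\tau\le C(\beta)$ on every finite tree whose fields are all at least $\beta$.
\end{theorem}

\subsection{Related Work and Open Problems}

The closest earlier result is~\cite[Theorem 2]{MS13}, which gives mixing time $n^{1+\Theta(1/\log\log n)}$ for $d\tanh\beta<1$. Theorem~\ref{thm:strong} shows that its lower bound must be read as a statement about the worst field. In zero field, Prodromidis and Sly~\cite{PS} proved polynomial mixing at $d\tanh\beta=1$, and beyond that point mixing is exponentially slow~\cite{DM,MS13}.

Almost linear bounds for other spin systems on $G(n,d/n)$ appear in~\cite{BGGS,EF,LMRW}. One can also avoid large degrees by changing the algorithm. Blanca and Gheissari~\cite{BG} do so with the random-cluster dynamics, and Chen and Zhang~\cite{CZ} give a near-linear time sampler for the Ising model in a field. Our results concern the single-site Gibbs sampler itself. On regular trees, Martinelli, Sinclair and Weitz~\cite{MSW} proved a uniform spectral gap under plus boundary conditions at all temperatures, with constants that depend on the degree.

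Our lower bounds come from small components, as in the star argument of~\cite{MS09}.

\begin{proposition}\label{prop:lower}
The lower bounds in Theorems~\ref{thm:strong} and~\ref{thm:weak} hold.
\end{proposition}

\begin{proof}
With high probability there are $\Theta(n)$ isolated vertices. Any one of them gives $\tau\ge1$. Start from all $-$ and run $\frac14n\log n$ steps. A given vertex is missed with probability $(1+o(1))n^{-1/4}$. The sum of the isolated spins therefore has mean $\Omega(n^{3/4})$ below its equilibrium mean. Its variance is $O(n)$ under both laws, so the chain has not mixed.

Now let $h<\beta$, fix $\eps\in(0,1)$, and put $k=\lfloor(1-\eps)L\rfloor$. The expected number of components that are stars with $k$ leaves is $n^{\eps+o(1)}$. By the usual second moment bound, one exists with high probability. Let $o$ be its center, $S$ the sum of its leaf spins, and $r=\pi(\sigma_o=+\mid S)$. Then
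\[
r\le\min(1,e^{2h+2\beta S})\le e^{2h}e^{(\beta-h)S}.
\]
Given $\sigma_o=-$, the leaves are independent with field $h-\beta$. Hence
\[
\frac1\tau\le\frac{\D(\sigma_o,\sigma_o)}{\Var\sigma_o}
=\frac{\E[r\mid\sigma_o=-]}{\pi(\sigma_o=+)}\le2e^{2h}\cosh(\beta-h)^{-k}.
\]
Since $\eps$ is arbitrary, the claim follows.
\end{proof}

The same computation shows that Theorem~\ref{thm:tree} fails for every uniform field $h\in[0,\beta)$.

We do not treat zero field, fields of mixed signs, or parameters outside the uniqueness region. We also leave open whether there is cutoff in the setting of Theorem~\ref{thm:strong}.

\subsection{Proof Technique}

\begin{itemize}
\item The density of $X_t^+$ with respect to $\pi$ is increasing, a fact also central to~\cite{PW}. So it suffices to compare $\Cov(F,g)$ with $\D(F,g)$ for increasing $g$ and a few local observables $F$.

\item On a tree we do this recursively. To change the spin at a vertex, we continuously raise the field that it exerts on its children from $-\beta$ to $\beta$. When $h\ge\beta$ the children favor $+$ throughout, and the recursion contracts by a factor $1/\sqrt2$ whatever the degrees. At a vertex of large degree we use a nonlinear observable, which lets us include $h=\beta$.

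\item Boundary conditions create negative fields, so a ball is not a suitable neighborhood. We grow a region around each vertex until its boundary is screened by pieces of bounded size. Uniqueness makes this growth subcritical.

\item Behind the screen all cavity fields are positive, and concavity of $f$ gives exponential decay of the total boundary influence. Dembo and Montanari~\cite{DM} used concavity in a positive field to compare free and plus boundary conditions.

\item The censoring recursion of~\cite{MS13} then turns the local estimates into global ones.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Relaxation Time on Trees in a Strong Field}

We prove a version of Theorem~\ref{thm:tree} that tolerates some defects.

\begin{definition}
Fix $M\ge1$ and a finite rooted tree with fields. A vertex $u$ is \emph{strong} if $a_u\ge\beta+1/M$, or if it is a leaf and $a_u\ge\beta$. It is \emph{regular} if $h_u\ge\beta$ and all its children are strong. The tree is \emph{$M$-tame} if
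\begin{itemize}
\item every vertex has field at least $-M$ and at most $M$ children that are not strong;
\item every descending path contains at most $M$ irregular vertices.
\end{itemize}
\end{definition}

Raising the fields preserves tameness. In this subsection $c,C>0$ denote constants that depend only on $\beta$ and $M$ and may change from line to line.

\begin{theorem}\label{thm:tame}
On an $M$-tame tree, $\PP(X_t^+\ne X_t^-)\le e^{Cm(T)-ct}$ for all $t\ge0$. In particular $\tau\le1/c$.
\end{theorem}

If all fields are at least $\beta$ and $M\ge1/f(\beta)$, then every vertex is strong and regular. So Theorem~\ref{thm:tame} contains Theorem~\ref{thm:tree}.

Fix an increasing function $g$. Put $\xi_u=\sigma_u-\E[\sigma_u\mid\sigma_{T\setminus T_u}]$ and
\[
b_u=a_u-\beta,\qquad \iota_u=f'(a_u),\qquad
D_u=\E[\xi_ug]=\E\Cov(\sigma_u,g\mid\sigma_{T\setminus T_u})\ge0 .
\]
If $i$ is a child of $u$, then $\E[\sigma_i\mid\sigma_u]$ is affine in $\sigma_u$ with slope $\iota_i$. Therefore
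\begin{equation}\label{eq:down}
\Cov(\sigma_i,g)=D_i+\iota_i\Cov(\sigma_u,g).
\end{equation}
At the root $u$ we have $\Cov(\sigma_u,g)=D_u$.

Call $u$ a \emph{hub} if $k_u\ge k_0$, where $k_0=k_0(\beta,M)$ is chosen in Lemma~\ref{lem:hub}. Suppose that a hub $u$ has $k$ children, of which $k'$ are not leaves. Let $S_0$ be the sum of the spins of the children that are leaves, and define
\[
F_u=\sigma_u-\one\{\sigma_u=-\}e^{-\lambda S_0},\qquad \lambda=\frac1{\sqrt k+k'} .
\]
At all other vertices let $F_u=\sigma_u$. In both cases $F_u-\sigma_u$ is increasing, so
\[
\widehat D_u:=\E\Cov(F_u,g\mid\sigma_{T\setminus T_u})\ge D_u .
\]
The next two lemmas assign numbers $\rho_i$, independent of $g$, to the children $i$ of each vertex $u$, so that
\begin{gather}
\widehat D_u\le C\,\D(F_u,g)+\sum_i\rho_iD_i,\label{eq:up}\\
\rho_i\ge c/k_u,\qquad\sum_i\rho_i\le C,\label{eq:size}\\
\rho_i\iota_ib_i\le f(a_i)/\sqrt2\qquad\text{if $u$ is regular.}\label{eq:contract}
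\end{gather}

In both lemmas we fix $u$, condition on $\sigma_{T\setminus T_u}$, and average over it at the end. Let $\eta$ be the spin of the parent and $P_\pm$ the conditional probability that $\sigma_u=\pm$. Let $S$ be the sum of the spins of all children of $u$.

Let $\mu$ be the law of the spins in $T_u\setminus\{u\}$ given $\sigma_u=-$. For $0\le t\le2\beta$ define $\mu_t$ by
\begin{equation}\label{eq:tilt}
\frac{d\mu_t}{d\mu}=e^{tS}\prod_j\phi_j(t),\qquad\phi_j(t)=\frac{\cosh b_j}{\cosh(b_j+t)},
\end{equation}
where $j$ runs over the children of $u$. Under $\mu_t$ the subtrees $T_j$ are independent and $\sigma_j$ has mean $\tanh(b_j+t)$. In particular $\mu_{2\beta}$ is the law given $\sigma_u=+$. We always have $e^{-t}\le\phi_j(t)\le e^t$, and $\phi_j(t)\le\sech t$ if $b_j\ge0$. The measures $\pi_-=P_-\mu$ and $\pi_+=P_+\mu_{2\beta}$ satisfy
\begin{equation}\label{eq:ratio}
\frac{d\pi_+}{d\pi_-}=e^{2(h_u+\beta\eta+\beta S)} .
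\end{equation}

\begin{lemma}\label{lem:small}
If $u$ is not a hub, there are $\rho_i$ satisfying \eqref{eq:up}--\eqref{eq:contract}, with constants that may depend on $k_0$.
\end{lemma}

\begin{proof}
The function $\bar g=\E[g\mid\sigma_{T\setminus\{u\}}]$ is increasing and does not depend on $\sigma_u$. Since $g$ is increasing, $\D(\sigma_u,g)=\E[\sigma_u(g-\bar g)]=\E|g-\bar g|$. Hence
\[
D_u=\D(\sigma_u,g)+\E[\xi_u\bar g],\qquad \E[\xi_i\bar g]\le D_i+2\D(\sigma_u,g).
\]
Given~\eqref{eq:size}, the bound~\eqref{eq:up} will follow from $\E[\xi_u\bar g]\le\sum_i\rho_i\E[\xi_i\bar g]$.

For a child $i$, let $\omega$ denote the spins of the other children and $S'$ their sum. Working conditionally on $\sigma_{T\setminus T_u}$, put
\[
G_i(\omega)=\E[\bar g\mid\sigma_i=+,\omega]-\E[\bar g\mid\sigma_i=-,\omega]\ge0 .
\]
Since $\frac d{dt}\mu_t(\bar g)=\sum_i\Cov_{\mu_t}(\sigma_i,\bar g)$, we have
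\begin{align*}
\E[\xi_u\bar g]&=2P_+P_-\big(\mu_{2\beta}(\bar g)-\mu(\bar g)\big)
=P_+P_-\sum_i\sum_\omega G_i(\omega)\int_0^{2\beta}\sech^2(b_i+t)\mu_t(\omega)\,dt,\\
\E[\xi_i\bar g]&=\frac12\sum_\omega G_i(\omega)\Big(\pi_-(\omega)\sech^2b_i+\pi_+(\omega)\sech^2(b_i+2\beta)\Big).
\end{align*}
By~\eqref{eq:ratio}, $\pi_+(\omega)=\pi_-(\omega)e^{2(h_u+\beta\eta+\beta S')}/\phi_i(2\beta)$. The ratio of the coefficients of $G_i(\omega)$ in the two lines is therefore
\begin{equation}\label{eq:rho}
2P_+\int_0^{2\beta}\phi_i(t)^2\cdot
\frac{e^{tS'}\prod_{j\ne i}\phi_j(t)}{1+e^{2(h_u+\beta\eta+\beta S')}\phi_i(2\beta)}\,dt .
\end{equation}
Any bound on~\eqref{eq:rho} that is uniform in $\omega$ and $\eta$ can serve as $\rho_i$. For irregular $u$ we take $\rho_i=4\beta e^{4\beta k_0}$.

Let $u$ be regular. Then $h_u+\beta\eta\ge0$ and every $b_j$ is nonnegative. As $i$ has at least $|S'|$ siblings, the fraction in~\eqref{eq:rho} is at most
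\[
\frac{e^{tS'}(\sech t)^{|S'|}}{1+e^{2\beta(S'-1)}} .
\]
This is at most $1$ if $S'\le1$. If $S'\ge2$ it is at most $e^t\sech^2t\le3\sqrt3/4$. Write $p=\tanh2\beta$ and $q=\tanh b_i$. Then $\int_0^{2\beta}\phi_i^2=p/(1+pq)$, so we may take
\[
\rho_i=\frac{3\sqrt3}2\cdot\frac p{1+pq},\qquad\text{while}\qquad\iota_i=\frac{p(1-q^2)}{2(1+pq)} .
\]
In both the regular and the irregular case,~\eqref{eq:size} is clear.

To prove~\eqref{eq:contract}, put $z=pq/(1+pq)$. Using $b_i(1-q^2)\le q$ and $\sqrt z(1-z)\le2/(3\sqrt3)$, we get
\[
\rho_i\iota_ib_i\le\frac{3\sqrt3}4\,pz(1-z)\le\frac{p\sqrt z}2 .
\]
On the other hand,
\[
f(a_i)=\frac12\Big(\log\cosh2\beta+\log(1+pq)\Big)\ge\frac12\Big(\frac{p^2}2+z\Big)\ge\frac{p\sqrt z}{\sqrt2}.
\]
Together these give~\eqref{eq:contract}.
\end{proof}

\begin{lemma}\label{lem:hub}
If $k_0$ is large enough, then for every hub $u$ there are $\rho_i$ satisfying \eqref{eq:up}--\eqref{eq:contract}. Moreover, $\alpha:=\mu(e^{-\lambda S_0})\le C$.
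\end{lemma}

\begin{proof}
The constants in this proof do not depend on $k_0$. For $-\lambda\le t<0$, let $\mu_t$ be the probability measure proportional to $e^{tS_0}\mu$. Then
\begin{equation}\label{eq:neg}
\alpha\frac{d\mu_t}{d\mu}=e^{tS_0}\prod_{j\text{ leaf}}\frac{\cosh(b_j-\lambda)}{\cosh(b_j+t)}\le Ce^{tS_0}
\qquad(-\lambda\le t\le0).
\end{equation}
Indeed, a factor with $b_j\ge0$ is at most $\cosh\lambda$, and $k\lambda^2\le1$. There are at most $M$ other factors, each at most $e^\lambda$. Taking $t=0$ gives $\alpha\le C$.

For $0\le t\le2\beta$, a strong child has $\phi_j(t)\le e^{-ct^2}$. If it is not a leaf, then $b_j\ge1/M$, and so $\phi_j(t)\le e^{-c(t+t^2)}$. Since $k't+kt^2\ge t/\lambda-1/4$, we obtain
\begin{equation}\label{eq:pos}
\frac{d\mu_t}{d\mu}\le Ce^{t(S-4W)}\qquad(0\le t\le2\beta),
\end{equation}
where $W=c_1/\lambda$ for a constant $c_1>0$. We take $k_0$ so large that $W\ge2$.

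\emph{Interpolation.} Let $g_\pm$ be $g$ with $\sigma_u$ set to $\pm$, and let $\nabla g=g_+-g_-\ge0$. The conditional mean of $g$ is at most $\mu_{2\beta}(g_+)$. Hence the conditional covariance satisfies
\begin{equation}\label{eq:start}
\Cov(F_u,g)\le2P_-\big(\mu_{2\beta}(g_+)-\mu_0(g_-)\big)+\alpha P_-\big(\mu_{2\beta}(g_+)-\mu_{-\lambda}(g_-)\big).
\end{equation}
Let $r$ equal $0$ on $(-\infty,W]$, equal $1$ on $[2W,\infty)$, and be linear in between. Put $\tilde g=g_-+r(S)\nabla g$. For $s\in\{0,-\lambda\}$,
\[
\mu_{2\beta}(g_+)-\mu_s(g_-)=\mu_s\big(r(S)\nabla g\big)+\mu_{2\beta}\big((1-r(S))\nabla g\big)
+\int_s^{2\beta}\sum_i\Cov_{\mu_t}(\sigma_i,\tilde g)\,dt .
\]
The sum runs over all children when $t>0$, and over those that are leaves when $t<0$.

Define $G_i^\pm\ge0$ from $g_\pm$ in the way that $G_i$ was defined from $\bar g$, and put $v_i=\sech^2b_i$. Let $U_-$ and $U_+$ be the indicators of $\{S\le2W+1\}$ and $\{S\ge W-1\}$. Replacing $r(S)$ by $r(S-\sigma_i)$ changes $\tilde g$ by at most $U_-U_+\nabla g/W$. Therefore
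\[
\Cov_{\mu_t}(\sigma_i,\tilde g)\le Cv_i\,\mu_t\big(U_-G_i^-+U_+G_i^+\big)+C\lambda\,\mu_t\big(U_-U_+\nabla g\big).
\]
Put
\[
\psi_-=\int_{-\lambda}^0e^{tS_0}dt,\qquad\psi_+=\int_0^{2\beta}e^{t(S-4W)}dt .
\]
Let $\psi_i=\psi_-+\psi_+$ if $i$ is a leaf, and $\psi_i=\psi_+$ otherwise. By \eqref{eq:neg}--\eqref{eq:start},
\begin{equation}\label{eq:three}
\Cov(F_u,g)\le C\pi_-(\chi\nabla g)+C\sum_iv_i\,\pi_-(\psi_iU_-G_i^-)+C\sum_iv_i\,\pi_-(\psi_iU_+G_i^+),
\end{equation}
where
\[
\chi=k\lambda(\psi_-+\psi_+)U_-U_++(1+e^{-\lambda S_0})\one\{S\ge W\}+e^{2\beta(S-4W)}\one\{S\le2W\}.
\]

\emph{Comparison.} Keeping only the updates at $u$ and at its leaf children, we have
\begin{align}
\D(F_u,g)&\ge\E\Big[\big(\min(\pi_+,\pi_-)\big)(\nabla g)+c\lambda\sum_{i\text{ leaf}}v_i\,\pi_-(e^{-\lambda S_0}G_i^-)\Big],\label{eq:Elower}\\
D_i&\ge c\,\E\big[v_i\,\pi_-(G_i^-)+v_i\,\pi_+(G_i^+)\big].\label{eq:Dlower}
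\end{align}
Here $\E$ averages over the outside spins. Since $h_u\ge-M$, equation~\eqref{eq:ratio} gives $\pi_+\ge ce^{2\beta S}\pi_-$. Note also that $\lambda|S-S_0|\le\lambda k'\le1$. We bound the three terms of~\eqref{eq:three} in turn.

When $U_-U_+=1$, the quantity $\lambda|S_0|$ is bounded and $\psi_-+\psi_+\le C\lambda$. Together with $k\lambda^2\le1$, this gives $\chi\le C\min(1,e^{2\beta S})$ everywhere. By~\eqref{eq:Elower}, the first term contributes at most $C\D(F_u,g)$.

When $U_-=1$, we have $\psi_+\le C\lambda$ and $\lambda S_0\le C$, so $\psi_-+\psi_+\le C\lambda e^{-\lambda S_0}$. In the second term, the leaves together contribute at most $C\D(F_u,g)$ by~\eqref{eq:Elower}. Any other child contributes at most $C\lambda D_i$ by~\eqref{eq:Dlower}.

When $U_+=1$, we have $\lambda S_0\ge-1$, so $(\psi_-+\psi_+)e^{-2\beta S}\le Ce^{-2\beta W}$. In the third term, the child $i$ contributes at most $Ce^{-2\beta W}D_i$ by~\eqref{eq:Dlower}. Since $W\ge c_1\sqrt k$, this is at most $D_i/k$ once $k_0$ is large.

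Thus~\eqref{eq:up} holds with $\rho_i=1/k$ for leaves and $\rho_i=C\lambda$ for the other children. This choice satisfies~\eqref{eq:size}, because $k'\lambda\le1$. For large $k_0$ every $\rho_i$ is at most $1/\sqrt2$. If $u$ is regular, concavity gives $\iota_ib_i\le a_if'(a_i)\le f(a_i)$, and~\eqref{eq:contract} follows.
\end{proof}

\begin{proof} (Theorem~\ref{thm:tame})
Let $H$ be the matrix with $H(u,i)=\sqrt{\rho_i\iota_i}$ when $i$ is a child of $u$, and with all other entries zero. We first show that $\|(I-H)^{-1}\|\le C$ in the Euclidean operator norm.

Write $H=H_0+H_1$, where $H_0$ keeps the rows of the regular vertices. The rows of $H_0^j$ have disjoint supports. Hence
\[
\|H_0^j\|^2=\max_uQ_j(u),\qquad Q_j(u)=\sum_xH_0^j(u,x)^2 .
\]
In the same way $\|H_1\|\le C$, by~\eqref{eq:size}.

For $j\ge1$, $Q_j$ vanishes at leaves and at irregular vertices. At a regular vertex $u$ with children we have $b_u\ge f(\beta)$, so $Q_1(u)\le C\le C'b_u$. Moreover, by~\eqref{eq:contract},
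\[
Q_{j+1}(u)=\sum_i\rho_i\iota_iQ_j(i),\qquad
\sum_i\rho_i\iota_ib_i\le\frac{a_u-h_u}{\sqrt2}\le\frac{b_u}{\sqrt2}.
\]
By induction, $Q_j(u)\le C2^{-j/2}b_u$ for every strong $u$ and $j\ge1$. Apply the recursion once more, now using $\iota_ib_i\le f(a_i)\le\beta$ and~\eqref{eq:size}. This gives $Q_j(u)\le C2^{-j/2}$ for all $u$. So $N_0=(I-H_0)^{-1}$ has bounded norm. A descending path contains at most $M$ irregular vertices, so
\[
(I-H)^{-1}=\sum_{j=0}^MN_0(H_1N_0)^j
\]
has bounded norm as well.

Let $H'(u,i)=\sqrt{\rho_i(\iota_i+\eps)}$. By~\eqref{eq:size}, $\|H'-H\|\le C\sqrt\eps$. We may thus fix a constant $\eps>0$ such that the nonnegative matrix $N=(I-H')^{-1}$ satisfies $\|N\|\le C$. Define weights by $w=1$ at the root and
\[
w_i=w_u\sqrt{\rho_i/(\iota_i+\eps)}\qquad\text{for $i$ a child of $u$.}
\]
By~\eqref{eq:size}, $|\log w_u|\le Cm(T)$. Consider the nonnegative vectors
\[
\mathbf d=(w_u\widehat D_u),\quad \mathbf c=(w_u\Cov(\sigma_u,g)),\quad
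\mathbf y=(w_u\Cov(F_u,g)),\quad \mathbf e=(w_u\D(F_u,g)).
\]
By~\eqref{eq:up} and~\eqref{eq:down}, coordinatewise,
\[
\mathbf d\le C\mathbf e+H'\mathbf d,\qquad \mathbf c\le\mathbf d+(H')^{\top}\mathbf c .
\]
At a hub, $\E[F_u\mid\sigma_u]$ is affine in $\sigma_u$ with slope $1+\alpha/2\le C$. Therefore
\[
\Cov(F_u,g)=\widehat D_u+(1+\alpha/2)\big(\Cov(\sigma_u,g)-D_u\big),
\]
and so $\mathbf y\le\mathbf d+C\mathbf c$ at every vertex. Combining these bounds gives
\begin{equation}\label{eq:key}
\mathbf y\le\Gamma\mathbf e,\qquad\Gamma=CN^\top N,\qquad\|\Gamma\|\le C' .
\end{equation}
The matrix $\Gamma$ and the weights do not depend on $g$.

Let $g_t$ be the density of $X_t^+$ with respect to $\pi$. By reversibility, $g_t$ is the image of the increasing function $g_0$ under the semigroup, so it is increasing. The corresponding vectors satisfy
\[
\mathbf y_u(t)=w_u\big(\E F_u(X_t^+)-\pi(F_u)\big),\qquad \mathbf y'(t)=-\mathbf e(t)\le0 .
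\]
Integrating~\eqref{eq:key} over $[t,t+s]$ gives
\[
s\,\mathbf y(t+s)\le\Gamma\big(\mathbf y(t)-\mathbf y(t+s)\big)\le\Gamma\mathbf y(t).
\]
Hence $\|\mathbf y(t)\|$ is at least halved in each time interval of length $2C'$. The same argument applies to $X_t^-$, with $g_t$ equal to minus its density.

Finally, $|T|$, $w_u^{\pm1}$ and $\|F_u\|_\infty\le1+e^{\sqrt{k_u}}$ are all at most $e^{Cm(T)}$. Since $F_u-\sigma_u$ is increasing,
\[
\PP(X_t^+\ne X_t^-)\le\frac12\sum_u\E\big[F_u(X_t^+)-F_u(X_t^-)\big]\le e^{Cm(T)-ct},
\]
as required.
\end{proof}

\subsection{Galton-Watson Trees and Screened Regions}

From now on $(d,\beta,h)$ lies in the uniqueness region, and constants depend only on these three parameters.

\begin{lemma}\label{lem:GW}
The probabilities $p_\ell=\PP(x_\ell^-\le0)$ tend to zero faster than any exponential in $\ell$.
\end{lemma}

\begin{proof}
The sequence is nonincreasing. It tends to zero by uniqueness, since $x_\ell^+\ge h$. The map $x\mapsto h+f(x)$ is a contraction with a positive fixed point. Choose $J$ such that its $J$-th iterate at $-\infty$ is positive.

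Let $\ell\ge J$ and suppose that $x_\ell^-\le0$. Any vertex above depth $\ell$ with a nonpositive cavity field has a child with a nonpositive cavity field. Follow such children from the root for $J$ steps. If there were only one choice at each step, then $x_\ell^-$ would be at least the $J$-th iterate, a contradiction. So some vertex at depth less than $J$ has two such children. A first moment bound gives
\[
p_\ell\le\sum_{j<J}d^{j+2}p_{\ell-J}^2 .
\]
Since $p_\ell\to0$, this implies doubly exponential decay.
\end{proof}

Fix integers $\ell\ge2$ and $M_0$, to be chosen below. Call a rooted tree of depth at most $\ell$ \emph{safe} if it has at most $M_0$ vertices and every child of the root has a positive cavity field. These cavity fields are computed with field $h$ and with the spins at depth $\ell$ fixed to $-$. There are finitely many safe trees, so these positive values are bounded below by a constant $\delta>0$.

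Given a vertex $v$ of $G=G(n,d/n)$ and an integer $R\ge1$, we explore $G$ from $v$. To \emph{process} a discovered vertex is to reveal its neighbors among the undiscovered vertices, which become its children.
\begin{itemize}
\item First process all vertices at depth less than $R$, in breadth first order. These are \emph{core} vertices. The vertices at depth $R$ are \emph{candidates}.
\item While a candidate $x$ remains, process $x$ and its descendants in the next $\ell-1$ generations. This reveals a tree of depth at most $\ell$ rooted at $x$.
\item If that tree is safe, its processed vertices form a \emph{collar} with \emph{top} $x$. Its vertices at depth $\ell$ become \emph{boundary} vertices and are never processed.
\item If it is not safe, its processed vertices are core vertices, and its vertices at depth $\ell$ become candidates.
\end{itemize}
Let $A=A(v,R)$ be the rooted tree of processed vertices and $\partial A$ the set of boundary vertices. Then $\partial A$ is exactly the outer vertex boundary of $A$ in $G$. An \emph{extra edge} is an edge of $G$ that meets $A$ and is not a parent--child edge of the exploration.

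Let $a_u^-$ be the cavity fields on $A$ with field $h$, with all boundary spins equal to $-$, and with the extra edges ignored. Every child of a core vertex is a core vertex or a top. Induction from the bottom therefore gives
\begin{equation}\label{eq:screen}
a_u^-\ge h\qquad\text{for all core vertices and tops.}
\end{equation}
These lower bounds persist under larger fields and any boundary values in $[-1,1]$. We use two radii,
\[
R_1=\Big\lfloor\frac{\log n}{10\log(d+2)}\Big\rfloor,\qquad R_2=\lceil(\log L)^2\rceil .
\]

\begin{lemma}\label{lem:region}
One can choose $\ell$ and $M_0$ so that with high probability, for all $v$ and for $R\in\{R_1,R_2\}$:
\begin{enumerate}
\item[(a)] $|A\cup\partial A|\le C(d+2)^R\log^2n$ and $m(A)\le C\log n$;
\item[(b)] there is at most one extra edge;
\item[(c)] if $R=R_2$, at most $3\sqrt L$ vertices of $A$ have more than $\sqrt L$ children.
\end{enumerate}
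\end{lemma}

\begin{proof}
Given the past, each offspring number is dominated by a Poisson$(d+2)$ variable. For the Galton-Watson tree $\mathcal T$ with this offspring law, let $Z_j$ be the size of generation $j$ and $\mathcal T_j$ the tree cut at depth $j$. By~\cite[Section 2.2]{MS09},
\[
\sup_j\E\exp\big(Z_j/(d+2)^j\big)<\infty,\qquad \E e^{m(\mathcal T_j)}\le e^{C(j+1)} .
\]
By Markov's inequality, with probability $1-o(1/n)$ the first stage discovers at most $C(d+2)^R\log n$ vertices and contributes at most $C\log n$ to $m(A)$.

Stop the exploration if it has discovered more than $\sqrt n$ vertices when a new candidate is selected. Until then, the tree revealed below a candidate is within $o(1)$ in total variation of the Poisson$(d)$ tree cut at depth $\ell$, uniformly in the past. Let $Y$ be its size and $Z$ the number of new candidates it produces. Conditionally on the past, Cauchy--Schwarz gives
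\[
\E Z\le(\E Z_\ell^2)^{1/2}\big(d\,p_{\ell-1}+\E|\mathcal T_\ell|/M_0+o(1)\big)^{1/2}.
\]
The moment $\E Z_\ell^2$ grows only exponentially in $\ell$. By Lemma~\ref{lem:GW} we can choose $\ell$, and then $M_0$, so that $\E Z\le1/2$ for large $n$.

The variable $Y\ge Z$ is dominated by $|\mathcal T_\ell|$, which has exponential moments. Hence there are constants $\eps,s>0$ with $\E e^{s(Z+\eps Y-1)}\le1$. During the exploration below a fixed vertex at depth $R$, the partial sums of $Z-1$ are at least $-1$. The maximal inequality for nonnegative supermartingales now shows that this exploration discovers at most $C\log n$ vertices, with probability at least $1-n^{-3}$. A union bound proves (a). The bound in (a) is at most $n^{1/9}$, so the exploration is never stopped.

Each pair of discovered vertices that was not examined is an edge independently with probability $d/n$. On the event in (a), two extra edges therefore occur with probability at most $(n^{2/9}d/n)^2=o(1/n)$. This proves (b).

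For $R=R_2$ the bound in (a) is $e^{O(R_2)}$. A processed vertex has more than $\sqrt L$ children with conditional probability at most $(ed/\sqrt L)^{\sqrt L}$. So the probability that (a) holds and (c) fails at $v$ is at most
\[
\Big(e^{O(R_2)}(ed/\sqrt L)^{\sqrt L}\Big)^{3\sqrt L}=n^{-3/2+o(1)},
\]
and a union bound completes the proof.
\end{proof}

For the rest of the paper we assume the conclusions of Lemma~\ref{lem:region}. We also assume the standard fact that all degrees are at most $(1+o(1))L$.

\subsection{Relaxation in Tree-Like Regions}

For a configuration $\zeta$ on $\partial A$, let $\pi^\zeta$ be the conditional Ising measure on $A$, including any extra edge. Let $Y_t$ be its continuous time Gibbs sampler, and put
\[
\delta_A(t)=\max_{\zeta,\,Y_0}\big|\PP(Y_t(v)=+)-\pi^\zeta(\sigma_v=+)\big| .
\]

\begin{proposition}\label{prop:localstrong}
Suppose that $h_u\ge h\ge\beta$ for all $u$, and let $R=R_1$. Then $\delta_A(t)\le n^{-2}$ at $t=C\log n$.
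\end{proposition}

\begin{proof}
Form two models $\pi^\uparrow$ and $\pi^\downarrow$ on the tree $A$, by replacing the extra edge, if there is one, with an additional field $+\beta$ or $-\beta$ at each of its endpoints in $A$. We claim that both are $M$-tame for a constant $M$. It suffices to check $\pi^\downarrow$ with field $h$ and with $\zeta\equiv-$.

A collar vertex has at most $M_0$ children and field at least $-\beta(M_0+1)$. A descending path contains at most $\ell$ collar vertices. A top whose collar contains no endpoint either is a leaf with cavity field $h$ or has cavity field at least $h+f(\delta)$. It is thus strong for large $M$.

The additional fields change the cavity fields only along the two ancestral lines of the endpoints. Consider a core vertex $u$ that is not an endpoint.
\begin{itemize}
\item If at most one of its children lies on these lines, then $a_u\ge h-\beta\ge0$ by~\eqref{eq:screen}.
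\item If none of its children has a negative cavity field, then $a_u\ge h$.
\item If all its children have cavity field at least $h$, then $u$ is strong for large $M$.
\end{itemize}
Among the core vertices and tops, these statements show in turn that at most $5$ have $a_u<0$, at most $9$ have $a_u<h$, and at most $13$ are not strong. So at most $15$ core vertices are irregular, and the claim follows.

By Theorem~\ref{thm:tame} and Lemma~\ref{lem:region}(a), the samplers for $\pi^\uparrow$ and $\pi^\downarrow$ are within $n^Ce^{-ct}$ of equilibrium at time $t/2$. Started from all $+$ and all $-$ respectively, they bound $Y$ from above and below.

The densities of $\pi^\uparrow$ and $\pi^\downarrow$ with respect to $\pi^\zeta$ are bounded above and below by constants. In particular $Y$ has bounded relaxation time. Started from $\pi^\uparrow$ or $\pi^\downarrow$, it is therefore within $Ce^{-ct}$ of $\pi^\zeta$ after time $t/2$. Monotonicity over the two half intervals gives $\delta_A(t)\le n^Ce^{-ct}$.
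\end{proof}

\begin{proposition}\label{prop:localweak}
Suppose that $h_u=h<\beta$ for all $u$, and let $R=R_2$. Then $\delta_A(t)\le n^{-2}$ at some time $t=\cosh(\beta-h)^{(1+o(1))L}$, uniformly in $v$.
\end{proposition}

\begin{proof}
We use the edge cutting method of~\cite{BKMP,MS09}. Any tree has a vertex whose removal leaves components of at most half the size. Delete the edges at such a vertex and iterate. This shows that a forest with at most $|A|$ vertices, degrees at most $\sqrt L+1$ and arbitrary fields has relaxation time at most
\[
\tau_0=\exp\big(2\beta(\sqrt L+1)\log_2|A|\big)=e^{o(L)} .
\]

Call a vertex \emph{big} if it has more than $\sqrt L$ children. For large $n$, every big vertex is a core vertex. Delete the extra edge, and delete the edge from each big vertex to its parent. By Lemma~\ref{lem:region}(c), this changes the relaxation time by a factor $e^{O(\sqrt L)}$. The collars are intact, so the cavity fields of core vertices and tops are still at least $h$. Each big vertex is now the root of its component. A component without a big vertex has relaxation time at most $\tau_0$.

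Consider a component whose root $u$ is big and has $k$ children. Define $S$, $P_\pm$, $\mu$, $\mu_{2\beta}$ and $\pi_\pm$ at $u$ as in Section~2.1. Under $\mu$ the children are independent with fields at least $h-\beta$. Comparing with fields equal to $h-\beta$ and keeping only $S\in\{0,1\}$, we get
\[
\gamma:=\mu(S\ge0)\ge c(k+1)^{-1/2}\cosh(\beta-h)^{-k}.
\]
For a function $F$, let $F_\pm$ be its restrictions to $\sigma_u=\pm$, with conditional means $\bar F_\pm$. Then
\[
\Var F=\pi_+\big((F_+-\bar F_+)^2\big)+\pi_-\big((F_--\bar F_-)^2\big)+P_+P_-(\bar F_+-\bar F_-)^2 .
\]
The first two terms sum to at most $\tau_0\D(F,F)$. For the third, integrate the inequality
\[
(\bar F_+-\bar F_-)^2\le3\big[(F_+-\bar F_+)^2+(F_+-F_-)^2+(F_--\bar F_-)^2\big]
\]
against $\pi_-$ over $\{S\ge0\}$. On this set $\pi_-\le\pi_+$, by~\eqref{eq:ratio}. The updates at $u$ contribute at least $\frac12\big(\min(\pi_+,\pi_-)\big)\big((F_+-F_-)^2\big)$ to $\D(F,F)$. Hence
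\[
\gamma P_-(\bar F_+-\bar F_-)^2\le3(\tau_0+2)\D(F,F).
\]
So the component has relaxation time at most $10\tau_0/\gamma$.

Since $k\le(1+o(1))L$, the relaxation time of $Y$ is at most some $\tau_A=\cosh(\beta-h)^{(1+o(1))L}$. Every configuration has $\pi^\zeta$-probability at least $e^{-C|A\cup\partial A|}$. Therefore
\[
\delta_A(t)\le e^{C|A\cup\partial A|-t/\tau_A}.
\]
As $|A\cup\partial A|$ and $\log n$ are both $e^{o(L)}$, the proposition follows.
\end{proof}

\subsection{Spatial Decay of Correlation}

We use the following consequence of Weitz's tree of self-avoiding walks~\cite{W} and the tree bound of~\cite[Lemma 4.1]{BKMP}; see~\cite[Section 2.4]{MS09}. On any graph and for any fields,
\begin{equation}\label{eq:saw}
\Cov(\sigma_x,\sigma_y)\le\sum_{\Gamma}\theta^{|\Gamma|},
\end{equation}
where $\Gamma$ runs over the self-avoiding paths from $x$ to $y$, and $|\Gamma|$ is the number of edges.

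For $u\in\partial A$, let $I_u$ be the largest change in $\pi^\zeta(\sigma_v=+)$ that flipping $\zeta_u$ can cause, over all $\zeta$.

\begin{proposition}\label{prop:spatial}
There is a constant $\kappa<1$ such that for $R\in\{R_1,R_2\}$ and all fields that are at least $h$,
\[
\sum_{u\in\partial A}I_u\le C\kappa^R\log^2n .
\]
\end{proposition}

\begin{proof}
Since $f$ is bounded and strictly concave on $[0,\infty)$, with $f(0)=0$, we have
\[
\kappa:=\max\Big(\theta,\ \sup_{a\ge h}\frac{af'(a)}{f(a)}\Big)<1 .
\]
Move $\zeta_u$ continuously from $-1$ to $1$. This gives
\[
I_u\le\beta\sum_{x\in A,\,x\sim u}\ \sup\Cov(\sigma_v,\sigma_x),
\]
where the supremum is over boundary values in $[-1,1]$.

Let $\Sigma$ consist of $v$ and the tree paths from $v$ to the endpoints in $A$ of the extra edge. Then $|\Sigma|\le C\log n$. Write $|j|$ for the depth of $j$. The first stage of the exploration is breadth first, so the distance from $v$ to $j$ in $G$ is at least $\min(|j|,R)$. The graph induced on $A$ has at most one cycle. Hence~\eqref{eq:saw} gives
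\[
\Cov(\sigma_v,\sigma_j)\le2\theta^{\min(|j|,R)} .
\]
If the extra edge ends in $\partial A$, then its other endpoint has depth at least $R$, and it contributes at most $2\beta\theta^R$ to $\sum_uI_u$.

For $x\in A$, let $j$ be the last vertex of $\Sigma$ on the tree path from $v$ to $x$. The branches off $\Sigma$ are trees attached by single edges. Differentiating~\eqref{eq:cavity} therefore gives
\[
\Cov(\sigma_v,\sigma_x)=\Cov(\sigma_v,\sigma_j)\prod_{i\in(j,x]}f'(a_i),
\]
where $(j,x]$ is the path from $j$ to $x$ without $j$. Put $s_i=f'(a_i^-)$ for core vertices and tops, and $s_i=1$ otherwise. Since $f'$ decreases on $[0,\infty)$, equation~\eqref{eq:screen} gives $f'(a_i)\le s_i$ off $\Sigma$, for all boundary values.

Let $B(j)$ be the sum of $\prod_{i\in(j,x]}s_i$ over pairs $(x,u)$, where $x\in A$ is $j$ or one of its descendants and $u\in\partial A$ is a child of $x$. If $j$ lies in a collar, then $|j|\ge R$ and $B(j)\le M_0$. For core vertices and tops we claim that
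\[
B(j)\le\frac{M_0}h\,a_j^-\,\kappa^{\max(R-|j|,0)} .
\]
For a top this follows from~\eqref{eq:screen}. For a core vertex it follows by induction, because
\[
B(j)=\sum_{i\text{ child of }j}f'(a_i^-)B(i),\qquad
\sum_{i\text{ child of }j}f'(a_i^-)a_i^-\le\kappa\sum_{i\text{ child of }j}f(a_i^-)\le\kappa a_j^- .
\]
Since $a_j^-\le C\log n$, we conclude that
\[
\sum_uI_u\le2\beta\theta^R+2\beta\sum_{j\in\Sigma}\theta^{\min(|j|,R)}B(j)\le C\kappa^R\log^2n ,
\]
which is the stated bound.
\end{proof}

\subsection{Proof of the Main Results}

The last step is the recursion from the proof of~\cite[Theorem 3]{MS13}. We repeat it because we need to keep track of the contraction factor.

\begin{lemma}\label{lem:MS}
Let $\eps(t)=\max_v\PP(X_t^+(v)\ne X_t^-(v))$. Suppose that for every $v$ the region $A=A(v,R)$ satisfies
\[
\sum_{u\in\partial A}I_u+2n\,\delta_A(s)\le q .
\]
Then $\eps(t+s)\le q\,\eps(t)$ for all $t\ge0$.
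\end{lemma}

\begin{proof}
Fix $v$, and censor all updates outside $A$ during $(t,t+s]$. By the censoring inequality, this can only increase
\[
\PP(X_{t+s}^+(v)\ne X_{t+s}^-(v))=\PP(X_{t+s}^+(v)=+)-\PP(X_{t+s}^-(v)=+).
\]
Condition on the two states at time $t$. If they agree on $A\cup\partial A$, the censored chains agree at $v$ at time $t+s$. Otherwise, compare each censored chain with its conditional stationary measure. The difference of the two probabilities is then at most
\[
2\delta_A(s)+\sum_{u\in\partial A}I_u\one\{X_t^+(u)\ne X_t^-(u)\}.
\]
The second case has probability at most $n\eps(t)$. Taking expectations proves the lemma.
\end{proof}

\begin{proof} (Theorem~\ref{thm:strong})
Take $R=R_1$ and $s=C\log n$. By Propositions~\ref{prop:localstrong} and~\ref{prop:spatial}, Lemma~\ref{lem:MS} applies with $q=n^{-c}$. Therefore
\[
\PP(X_t^+\ne X_t^-)\le n\cdot n^{-c\lfloor t/s\rfloor}\le n^{1+c}e^{-ct/C}.
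\]
This gives $\tau=O(1)$ and $\tau_{mix}=O(n\log n)$. The regions and the constants depend on the fields only through the lower bound $h$, so the estimate holds for all such fields at once. The lower bounds are in Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof} (Theorem~\ref{thm:weak})
Take $R=R_2$, so that $\kappa^R\log^2n\to0$. By Propositions~\ref{prop:localweak} and~\ref{prop:spatial}, Lemma~\ref{lem:MS} applies with $q=1/2$ and $s=\cosh(\beta-h)^{(1+o(1))L}$. Hence
\[
\PP(X_t^+\ne X_t^-)\le n2^{-\lfloor t/s\rfloor},
\]
and so $\tau=O(s)$ and $\tau_{mix}=O(ns\log n)$. Since $\log n=e^{o(L)}$, these bounds match Proposition~\ref{prop:lower}.
\end{proof}

\end{document}
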